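# Tight size bounds for robust and reliable spanners via the binary tiling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanner is $f$-robust if deleting any $k$ vertices harms at most $f(k)$ vertices, the deleted ones included. Suppose that $f(k)/k$ is non-decreasing and bounded away from 1. We show that the worst-case size of an $f$-robust $(1+\varepsilon)$-spanner on $n$ points, in any fixed Euclidean or doubling dimension, is
$$\Theta\Big(n+n\sum_{k\le n}\frac1{f(k)}\Big).$$
In particular, $\vartheta$-reliable spanners exist with the optimal $O(n\log n)$ edges; the previous bound was $O(n\log n(\log\log n)^6)$. Against an oblivious adversary we obtain linear size. Both results have optimal dependence on $\vartheta$. We also prove the conjecture of Bose, Dujmović, Morin and Smid that, up to constant factors, the line is the hardest case for robustness. Finally, we show that their published superlinear lower bound for general $f$ is incorrect.

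## 1. Introduction

Let $P$ be a metric space with $n\ge2$ points, and let $G$ be a graph on $P$ whose edges are weighted by distance. An *attack* is a set $B\subseteq P$, and the other points are *survivors*. A set $B^+\supseteq B$ is a *damage set* for stretch $t$ if all $p,q\notin B^+$ are joined in $G-B$ by a path of length at most $t\operatorname{dist}(p,q)$.

- $G$ is an **$f$-robust $t$-spanner** if every attack has a damage set with $|B^+|\le f(|B|)$.
- $G$ is **$\vartheta$-reliable** if this holds with $f(k)=(1+\vartheta)k$.
- A random graph is an **oblivious $\vartheta$-reliable $t$-spanner** if every fixed attack has a damage set with $\mathbb E|B^+|\le(1+\vartheta)|B|$. Its size is the largest number of edges it can have.

Throughout, $f$ is non-decreasing with $f(0)=0$ and $f(k)\ge k$. We take $\varepsilon,\vartheta\in(0,\frac12]$ and $d\ge1$, and $\log$ has base 2. A metric has doubling dimension at most $d$ if every ball is covered by $2^d$ balls of half the radius. Subsets of $\mathbb R^d$ have doubling dimension $O(d)$.

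### Previous results

Bose, Dujmović, Morin and Smid [3] introduced robust spanners. They proved that $O(k)$-robust spanners need $\Omega(n\log n)$ edges, even on the line, and asked for better bounds. Bose, Carmi, Dujmović and Morin [2] built reliable spanners in $\mathbb R^d$ with $O(n\log^2n\log\log n)$ edges and posed the problem of closing the gap. Buchin, Har-Peled and Oláh [4] closed it on the line and for polynomially bounded spread. In general they came within a factor $(\log\log n)^6$. They also introduced the oblivious model [5]. Filtser and Le [8] extended both results to doubling metrics.

The table lists the best previous upper bounds that I know of, for fixed $d$ and $\varepsilon$.

| Guarantee | Previous bound in $\mathbb R^d$ | This paper |
|---|---|---|
| $\vartheta$-reliable | $O(\vartheta^{-6}n\log n(\log\log n)^6)$ [4] | $\Theta(\vartheta^{-1}\log(1/\vartheta)\,n\log n)$ |
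| $O(k\log k)$-robust | $O(n\log n(\log\log n)^6)$ [4] | $\Theta(n\log\log n)$ |
| $O(k^2)$-robust | $O(n\log n)$ [3] | $\Theta(n)$ |
| oblivious $\vartheta$-reliable | $O(\vartheta^{-1}\log(1/\vartheta)\,n(\log\log n)^2\log\log\log n)$ [5] | $\Theta(n/\vartheta)$ |

### New results

Write $S_f(n)=1+\sum_{k=1}^n1/f(k)$.

**Theorem 1.** Suppose that $f(k)/k$ is non-decreasing and $f(1)\ge1+\vartheta$. Then every $n$-point metric of doubling dimension at most $d$ has an $f$-robust $(1+\varepsilon)$-spanner with $O_{d,\varepsilon,\vartheta}(nS_f(n))$ edges.

Conversely, for every $f$ and $t\ge1$, every $f$-robust $t$-spanner of $\{1,\dots,n\}\subset\mathbb R$ has $\Omega(nS_f(n)/t)$ edges.

**Theorem 2.** Every $n$-point metric of doubling dimension at most $d$ has

(a) a $\vartheta$-reliable $(1+\varepsilon)$-spanner of maximum degree $O_{d,\varepsilon}(\vartheta^{-1}\log(1/\vartheta)\log n)$;

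(b) an oblivious $\vartheta$-reliable $(1+\varepsilon)$-spanner with $O_{d,\varepsilon}(n/\vartheta)$ edges.

For any constant stretch, both edge counts are optimal already on $\{1,\dots,n\}$, provided that $n\ge\vartheta^{-3}$ in (a) and $n\ge\vartheta^{-1}$ in (b).

Conjecture 1 of [3] states that if $f$-robust spanners with $s_f(n)$ edges exist for all point sets on the line, then $O(f)$-robust spanners with $s_f(n)$ edges exist in $\mathbb R^d$. We prove it for every stretch greater than 1, with the number of edges understood up to a constant factor. No assumption on $f(k)/k$ is needed.

**Theorem 3.** If $\{1,\dots,n\}$ has an $f$-robust $t$-spanner with $s$ edges, then every $n$-point metric of doubling dimension at most $d$ has a $12f$-robust $(1+\varepsilon)$-spanner with $O_{d,\varepsilon}(ts)$ edges.

In all our constructions the surviving paths have $O(\log n)$ edges. The dependence on $d$ and $\varepsilon$ is given in Section 6 and is not claimed to be optimal.

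**A correction.** For $f$ as in Theorem 1, linear size is possible exactly when $\sum_k1/f(k)$ converges. This contradicts Theorem 4 of [3] (arXiv numbering), which asserts a superlinear lower bound for every $f$, such as $\Omega(n\log\log n)$ for polynomial $f$. That proof claims $\Omega(n)$ edges in each of several length classes. Its argument, however, gives $\Omega(k)$ edges of length $O(f(k))$ over each position, and this forces only $\Omega(nk/f(k))$ distinct edges. Section 5 contains a short explicit counterexample. The $\Omega(n\log n)$ bound of [3] for $f(k)=O(k)$ is unaffected.

### Method

We place the points of $P$ in some order along the bottom of the planar binary tiling and route along paths that go up, cross one horizontal *bridge*, and come down, which we call *arches*. They resemble the paths by which Park and Vigneron [10] replace hyperbolic geodesics. The union of all such paths is sparse. Representing each tile by many points makes the arches hard to destroy.

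The difficulty, which also arises in [10], is that errors accumulate along the many edges of a vertical path. Park and Vigneron add shortcuts, at a superconstant cost in size. We instead choose the order so that the errors are summable. The order comes from a compressed quadtree, or its doubling analogue, drawn with the heavier subtrees on the outside (Lemma 5).

Several ingredients come from earlier work.

- The reduction to a few linear orders, and the pairing of siblings, follow locality-sensitive orderings [7, 8] and dumbbell trees [1].
- Expanders between neighbouring dyadic blocks, walks up and down these blocks, and the "shadow" of an attack appear in [4].
- The random tournament in Section 5 is from [5].

## 2. Arches in the binary tiling

Let $V=\{0,\dots,n-1\}$. The cell $[i2^j,(i+1)2^j]\times[2^j,2^{j+1}]$ of the binary tiling lies above the integer interval $\{i2^j,\dots,(i+1)2^j-1\}$. For $i,j\ge0$ we call this interval a *tile of level $j$*.

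For real $x\ne p$, the *scale of $x$ from $p$* is $\lfloor\log|x-p|\rfloor$. A *climb from $p$* is a strictly monotone sequence $p=x_0,x_1,\dots,x_\ell$ in $V$, with $\ell\ge0$, in which $x_1,\dots,x_\ell$ have distinct scales from $p$.

For $p<q$, an **arch from $p$ to $q$** is an increasing path that consists of a climb from $p$, one edge (the bridge), and the reverse of a climb from $q$. It has $O(\log n)$ edges.

For $2^j\le n$, a *window of level $j$* is a union of five consecutive level-$j$ tiles, the first of which meets $V$. There are at most $2n/2^j$ such windows, and each point lies in at most five of them. Every interval of $V$ with at most $2^{j+2}$ points lies in one of them.

The *arms of level $j$* of a point $p$ are those of the two intervals
$$A_j^+(p)=\{p,\dots,p+2^j-1\},\qquad A_j^-(p)=\{p-2^j+1,\dots,p\}$$
that lie in $V$. Two facts follow from the definitions.

**(A1)** Let $A_j\subset A_{j+1}$ be arms of $p$ on the same side. Then $A_{j+1}$ lies in a level-$j$ window. A climb from $p$ that ends in $A_j$ remains a climb when a point of $A_{j+1}\setminus A_j$ is appended.

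**(A2)** Let $p<q$ and $2^{j+1}\le q-p+1<2^{j+2}$. Then $A_j^+(p)$ and $A_j^-(q)$ are disjoint arms inside a common level-$j$ window. Climbs from $p$ and $q$ that end in these arms, together with an edge between their ends, form an arch.

## 3. Orders in which every arch is short

A linear order identifies $P$ with $V$. Arches are defined by positions in the order, while their lengths are measured in the metric of $P$.

**Theorem 4.** A finite metric space of doubling dimension at most $d$ has a family of $\tau=(d/\varepsilon)^{O(d)}$ linear orders with the following property. For all $p\ne q$ there is an order in which **every** arch between $p$ and $q$ has length at most $(1+\varepsilon)\operatorname{dist}(p,q)$.

For subsets of $\mathbb R^d$, one can take $\tau=O_d(\varepsilon^{-d}\log^{3d+1}(1/\varepsilon))$.

### 3.1 Outward drawings

Consider a rooted tree in which every internal node has two children. Let $|v|$ be the number of leaves below $v$. A drawing specifies the left child $v_L$ and the right child $v_R$ of each internal node. Call the drawing **outward** if every internal node $v$ other than the root satisfies:

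- if $v$ is a left child, then $|v_L|\ge|v_R|$;
- if $v$ is a right child, then $|v_R|\ge|v_L|$.

An outward drawing is obtained by working down from the root. Its mirror image is also outward.

Number the leaves $0,\dots,n-1$ from left to right. The *cut* $c_v$ of an internal node $v$ is the half-integer that separates the leaves of $v_L$ from those of $v_R$. Let $C_h(v)$ be the set of cuts of the internal nodes at depth less than $h$ in the subtree of $v$, where $v$ has depth 0.

In an arbitrary drawing, $C_h(v)$ can have exponentially many scales from a given leaf. In an outward drawing it cannot.

**Lemma 5.** In an outward drawing, for every node $v$, leaf $p$ and integer $h\ge0$, the cuts of $C_h(v)$ to the right of $p$ have at most $h^3$ distinct scales from $p$. The same holds on the left.

*Proof.* By symmetry it suffices to treat the right side. We prove three bounds on the number of scales by induction on $h$:

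1. at most $2h$, if $v$ is a left child and all its leaves are to the right of $p$;
2. at most $h^2$, if all leaves of $v$ are to the right of $p$;
3. at most $h^3$ in general.

There are no cuts if $h=0$ or $v$ is a leaf. Otherwise,
$$C_h(v)=C_{h-1}(v_L)\cup\{c_v\}\cup C_{h-1}(v_R).$$

For bound 1, put $x=c_v-p$. Then $x>|v_L|\ge|v_R|$. So $c_v$ and all cuts in the subtree of $v_R$ are at distances in $[x,2x)$ from $p$, and they have at most two scales. Bound 1 applies to $v_L$. The total is at most $2(h-1)+2$.

For bound 2, apply bound 1 to $v_L$ and bound 2 to $v_R$. The total is at most $2(h-1)+1+(h-1)^2=h^2$.

For bound 3, if $c_v<p$ then only $v_R$ contributes, and it gives at most $(h-1)^3$ scales. If $c_v>p$, apply bound 3 to $v_L$ and bound 2 to $v_R$. The total is at most $(h-1)^3+1+(h-1)^2\le h^3$. ∎

Write $\operatorname{lca}$ for the lowest common ancestor.

**Corollary 6.** In an outward drawing, let $w=\operatorname{lca}(p,q)$ and let $h\ge1$ be an integer. An arch from $p$ to $q$ has at most $5h^3$ edges $xy$ for which $\operatorname{lca}(x,y)$ is at depth less than $h$ below $w$.

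*Proof.* All vertices of the arch are leaves below $w$. Assign to each edge $xy$ the cut of $\operatorname{lca}(x,y)$, which lies strictly between $x$ and $y$.

In the climb from $p$, no three edges receive cuts of the same scale from $p$. Otherwise two vertices of the climb would lie between those cuts and would share that scale. By Lemma 5, this climb therefore has at most $2h^3$ edges whose cut is in $C_h(w)$. The same holds for the climb from $q$, and the bridge adds at most one more. ∎

### 3.2 Proof of Theorem 4

We use the following known fact.

**Tree covers.** Let $0<\xi\le1/8$. There are $\kappa$ rooted trees with leaf set $P$, with at most $\Delta$ children per node, and with node labels $\Gamma\ge0$ that vanish on leaves, such that:

(i) the label of a child is at most half the label of its parent;

(ii) $\operatorname{dist}(x,y)\le\Gamma(\operatorname{lca}(x,y))$ in every tree;

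(iii) for all $p\neq q$, in some tree the two children of $\operatorname{lca}(p,q)$ that contain $p$ and $q$ have labels at most $2\xi\operatorname{dist}(p,q)$.

In doubling dimension $d$, one can take $\kappa,\Delta=\xi^{-O(d)}$. This is the ultrametric cover theorem of Filtser and Le [8]. Their trees satisfy (ii), each child's label is at most $\xi$ times its parent's, and each pair has $\Gamma(\operatorname{lca}(p,q))\le(1+\xi)\operatorname{dist}(p,q)$ in some tree.

In $\mathbb R^d$, one can take $\kappa=O_d(\log(1/\xi))$ and $\Delta=O_d(\xi^{-d})$. Indeed, Chan's shifting lemma [6, 7] gives at most $d+2$ shifted quadtrees such that any $p,q$ share, in one of them, a cell of side at most $2(d+2)\operatorname{dist}(p,q)$. Label the cells by their diameters and put $E=\lceil\log(\sqrt d(d+2)/\xi)\rceil$. For each quadtree and each residue modulo $E$, keep only the levels with that residue. Property (iii) holds in the tree that keeps the shared cell.

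**The orders.** Replace every node that has one child by that child. This preserves (i)–(iii). Number the children of each node by distinct elements of $\mathbb Z_\Delta$.

For each tree and each $z\in\mathbb Z_\Delta$, build a binary tree by replacing every internal node with a gadget. First give a common parent to any two distinct children whose numbers sum to $z$; these pairs are disjoint. Then join the resulting subtrees by a balanced binary tree. All gadget nodes inherit the label of the replaced node.

Property (ii) still holds, and labels do not increase downwards. A downward path meets at most $g=1+\lceil\log\Delta\rceil$ nodes of one gadget, so labels at least halve every $g$ steps. Draw each binary tree outward and take its leaf order. This gives $\tau=\kappa\Delta$ orders.

**The length of an arch.** Fix $p\ne q$ and put $L=\operatorname{dist}(p,q)$. Take the tree from (iii), and take the value $z$ that pairs the two children named there. In the resulting binary tree, both children of $w=\operatorname{lca}(p,q)$ have labels at most $2\xi L$.

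An arch between $p$ and $q$ is monotone, so exactly one of its edges passes from one child of $w$ to the other. By (ii) and the triangle inequality, this edge has length at most $(1+4\xi)L$.

Every other edge has its lca at some depth $h\ge1$ below $w$. If $ig<h\le(i+1)g$, the edge has length at most $2^{-i}\cdot2\xi L$. By Corollary 6, there are at most $5(2(i+1)g)^3$ such edges. The length of the arch is therefore at most
$$(1+4\xi)L+80g^3\xi L\sum_{i\ge0}(i+1)^32^{-i}=\bigl(1+O(g^3\xi)\bigr)L .$$

In the doubling case, $g=O(d\log(1/\xi))$, so $g^3\xi=O(d^3\sqrt\xi)$. Take $\xi=c\varepsilon^2/d^6$ for a small absolute constant $c$. In $\mathbb R^d$, take $\xi=c_d\,\varepsilon/\log^3(1/\varepsilon)$ for a small constant $c_d$. These choices give stretch $1+\varepsilon$ and the stated values of $\tau$. ∎

## 4. Arches that survive every attack

We need two standard lemmas. The first is a one-sided maximal inequality, a form of the shadow bound of [4].

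**Lemma 7.** Let $B\subseteq V$ and $\lambda\ge0$. At most $2\lambda|B|$ survivors have an arm $A$ with $|A\setminus B|\le\lambda|A\cap B|$.

*Proof.* Consider the survivors that have such a right arm. Choose the leftmost one together with its arm, then the leftmost one not yet covered, and so on. The chosen arms are disjoint and cover all these survivors. Together they contain at most $\lambda|B|$ survivors. Left arms are symmetric. ∎

**Lemma 8.** Let $0<\eta\le1/2$ and $m\ge1$. There is a graph on $m$ vertices, of maximum degree $O(\eta^{-1}\log(1/\eta))$, in which any two disjoint sets of size at least $\eta m$ are joined by an edge.

*Proof.* Take $\lceil3\eta^{-1}\ln(e/\eta)\rceil$ independent uniformly random permutations, and join each vertex to its images, discarding loops. Let $k=\lceil\eta m\rceil$. For disjoint $k$-sets $X$ and $Y$, one permutation maps no point of $X$ into $Y$ with probability at most $(1-k/m)^k\le e^{-\eta k}$. So $X$ and $Y$ are not joined with probability at most $(e/\eta)^{-3k}$. There are at most $(e/\eta)^{2k}$ pairs, and a union bound finishes the proof. ∎

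**Proposition 9.** Let $r:\{1,2,\dots\}\to[\vartheta,\infty)$ be non-decreasing. Put $f(k)=k+kr(k)$ and $D=\vartheta^{-1}\log(1/\vartheta)$. There is a graph $G$ on $V$, with $O(DnS_f(n))$ edges and maximum degree $O(D\log n)$, that has the following property. For every attack $B$, all but at most $f(|B|)-|B|$ survivors are pairwise joined by arches in $G-B$.

*Proof.* **Construction.** Define spacings by $\sigma_0=1$ and, for $j\ge1$,
$$\sigma_j=\begin{cases}2\sigma_{j-1}&\text{if $j$ is even and }8\sigma_{j-1}\le r(m_{j-2}),\\ \sigma_{j-1}&\text{otherwise,}\end{cases}$$
where $m_j=2^j/\sigma_j$. The $m_j$ are non-decreasing powers of two, and they double at every odd index. Hence
$$m_j\ge2m_{j-2}\qquad\text{and}\qquad\sum_{i<j}m_i\le3m_j.\tag{1}$$

Let $N_j$ be the set of multiples of $\sigma_j$. Then $N_0\supseteq N_1\supseteq\cdots$, and any $2^j$ consecutive integers contain exactly $m_j$ points of $N_j$.

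Put $\delta=\vartheta/3$. For each level-$j$ window $W$, place the graph of Lemma 8, with $\eta=\delta/30$, on the $5m_j$ points of $W\cap N_j$. Let $G$ be the union of these graphs, restricted to $V$. Then:

**(M)** Any two disjoint subsets of $V\cap N_j$ that lie in a common level-$j$ window and have size at least $\delta m_j/6$ are joined by an edge.

**Size.** Each level adds $O(D)$ to each degree, which gives the degree bound. Level $j$ adds $O(Dn/\sigma_j)$ edges. Since $\sigma_{2i+1}=\sigma_{2i}$, it suffices to bound the sum of $1/\sigma_j$ over even $j\le\log n$.

The index $0$ and the indices at which the spacing doubles contribute at most 2 in total. For any other even $j$, put $m=m_{j-2}$. Then $8\sigma_j>r(m)$, so $9\sigma_j>f(m)/m$ and
$$\frac1{\sigma_j}<\frac{9m}{f(m)}\le18\sum_{m/2<k\le m}\frac1{f(k)}.$$
By (1), these values of $m$ are distinct powers of two, each at most $n$. The ranges of summation are therefore disjoint, and the total is $O(S_f(n))$.

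**Few survivors are bad.** Call a survivor *good* if, for every $j$, each of its level-$j$ arms contains at least $\delta m_j$ survivors from $N_j$. Call it *bad* otherwise. If $B$ is empty, every point is good, so let $k=|B|\ge1$.

Let $A$ be a level-$j$ arm that violates the condition. We claim that
$$|A\setminus B|\le\tfrac12r(k)\,|A\cap B|.\tag{2}$$

If $\sigma_j=1$, then $|A\setminus B|<\delta|A|$. Inequality (2) follows because $\delta/(1-\delta)\le\vartheta/2$.

If $\sigma_j>1$, let $i\le j$ be the last index at which the spacing doubled. By (1),
$$k\ge|A\cap B|>m_j/2\ge m_{i-2}.$$
Hence $\sigma_j=2\sigma_{i-1}\le r(m_{i-2})/4\le r(k)/4$. Since $|A|=\sigma_jm_j<2\sigma_j|A\cap B|$, inequality (2) follows again.

By Lemma 7, at most $kr(k)$ survivors are bad.

**Good survivors can climb.** Let $p$ be good, and let $A_0\subset A_1\subset\cdots$ be its arms on one side. Call a point *reached* if it is the end of a climb from $p$ in $G-B$. Let $R_j$ be the set of reached points of $A_j\cap N_j$. We prove by induction that
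$$|R_j|\ge\delta m_j/2.\tag{3}$$

We have $R_0=\{p\}$. Let $j\ge1$. For $i<j$, let $Y_i$ be the set of unreached survivors in $(A_{i+1}\setminus A_i)\cap N_i$. By (A1), the sets $R_i$ and $Y_i$ lie in a common level-$i$ window, and no edge joins them. By the induction hypothesis and (M), $|Y_i|<\delta m_i/6$.

The sets $N_i$ are nested, so every unreached survivor in $A_j\cap N_j$ lies in some $Y_i$ with $i<j$. By (1), there are at most $\delta m_j/2$ of them. Since $p$ is good, (3) follows.

**The bridge.** Let $p<q$ be good, and take $j$ as in (A2). By (3) and (M), an edge joins a point of $A_j^+(p)$ reached from $p$ to a point of $A_j^-(q)$ reached from $q$. This gives an arch in $G-B$. ∎

## 5. Arches that survive an oblivious attack

For sparse samples, cliques can replace the graphs of Lemma 8.

**Lemma 10.** Let $\mathbb Z_{\ge0}=N_0\supseteq N_1\supseteq\cdots$, where each level-$j$ tile contains $K_j$ points of $N_j$. For each level-$j$ window $W$, make $V\cap W\cap N_j$ a clique. The resulting graph $G$ has at most $25n\sum_jK_j^2/2^j$ edges.

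Given $B$, call a survivor *safe* if, for every $j$, each of its level-$j$ arms contains a survivor from $N_j$. Any two safe survivors are joined by an arch in $G-B$.

*Proof.* Level $j$ contributes at most $(2n/2^j)(5K_j)^2/2$ edges.

Let $p$ be safe, with arms $A_0\subset A_1\subset\cdots$ on one side. We show by induction that every survivor $y\in A_j\cap N_j$ is the end of a climb from $p$ in $G-B$. This is clear for $j=0$. If $y\in A_{j-1}$, the induction hypothesis applies. Otherwise, take a survivor $x\in A_{j-1}\cap N_{j-1}$. By (A1), $xy$ is an edge, and it extends a climb that ends at $x$.

For two safe survivors, (A2) now supplies the bridge. ∎

**An explicit counterexample to [3, Theorem 4].** Let $N_j$ consist of the multiples of $4^{\lfloor j/3\rfloor}$. Then $2^{j/3}\le K_j\le4\cdot2^{j/3}$, so $G$ has $O(n)$ edges. Let $|B|=k$. An unsafe survivor has an arm $A$, of some level $j$, with $k\ge|A\cap B|\ge K_j$. Hence $|A|\le K_j^3\le k^2|A\cap B|$. By Lemma 7, at most $2k^3$ survivors are unsafe. Arches are monotone, so $G$ is a $(k+2k^3)$-robust 1-spanner of $V\subset\mathbb R$ of linear size.

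**Proposition 11.** There is a random graph $G$ on $V$ that always has $O(n/\vartheta)$ edges and has the following property. For every fixed $B$, all survivors outside a set of expected size at most $\vartheta|B|$ are pairwise joined by arches in $G-B$.

*Proof.* Give each tile a representative by a random tournament, as in [5]. A level-0 tile is represented by its only point. Every higher tile independently copies the representative of one of its two halves, chosen uniformly. Each representative is uniform in its tile, and disjoint tiles have independent representatives.

Let $D=2^b$ be the least power of two with $D\ge66/\vartheta$. For $j\le b$, let $N_j=\mathbb Z_{\ge0}$. For $j=b+a$ with $a\ge1$, let $N_j$ be the set of representatives of the tiles of level $\lfloor2a/3\rfloor$. These sets are nested, with
$$K_j=2^j\quad(j\le b),\qquad K_{b+a}=D\,2^{\lceil a/3\rceil}.$$
Apply Lemma 10. Since $\sum_jK_j^2/2^j=O(D)$, the size is $O(n/\vartheta)$.

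Fix $B$. For a survivor $p$, let $\rho(p)$ be the minimum of $|A\setminus B|/|A|$ over its arms. By Lemma 7, for $0\le x<1$, at most $2|B|x/(1-x)$ survivors have $\rho(p)\le x$. For every integer $K\ge4$, it follows that
$$
\begin{aligned}
\sum_{p\notin B}(1-\rho(p))^{K-1}
&=\int_0^1\#\{p\notin B:\rho(p)\le x\}\,(K-1)(1-x)^{K-2}\,dx\\
&\le2|B|(K-1)\int_0^1x(1-x)^{K-3}\,dx
=\frac{2|B|}{K-2}\le\frac{4|B|}K.
\end{aligned}\tag{4}
$$

An arm of level $j\le b$ cannot make $p$ unsafe, because $p\in N_j$. Consider an arm of $p$ of level $j=b+a$, and put $K=K_j$. It contains $K-1$ whole tiles of level $\lfloor2a/3\rfloor$. The attacked fractions of these tiles sum to at most $K(1-\rho(p))$. By the AM–GM inequality, the probability that all their representatives lie in $B$ is at most
$$\Big(\frac{K(1-\rho(p))}{K-1}\Big)^{K-1}\le e\,(1-\rho(p))^{K-1}.$$

Sum over both sides, all survivors and all $a\ge1$, using (4). The expected number of unsafe survivors is at most
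$$8e|B|\sum_{a\ge1}\frac1{K_{b+a}}=\frac{24e|B|}D\le\vartheta|B|.\qquad∎$$

## 6. The upper bounds

Let $f$ be as in Theorem 1, and take the $\tau$ orders of Theorem 4. On each order, build the graph of Proposition 9 with parameter $\vartheta/\tau$ and
$$r(k)=\frac{f(k)/k-1}{\tau}.$$
Let $G$ be the union of these graphs.

Given an attack $B$ of size $k$, let $B^+$ consist of $B$ and the exceptional survivors of all the orders. Each order has at most $(f(k)-k)/\tau$ of them, so $|B^+|\le f(k)$. Any $p,q\notin B^+$ are joined in $G-B$ by an arch in every order. By Theorem 4, one of these arches has length at most $(1+\varepsilon)\operatorname{dist}(p,q)$.

Since $k+kr(k)\ge f(k)/\tau$, the graph $G$ has
$$O\bigl(\tau^3\vartheta^{-1}\log(\tau/\vartheta)\,nS_f(n)\bigr)\ \text{edges and maximum degree}\ O\bigl(\tau^2\vartheta^{-1}\log(\tau/\vartheta)\log n\bigr).$$
This proves the upper bound of Theorem 1. Taking $f(k)=(1+\vartheta)k$ gives that of Theorem 2(a).

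For Theorem 2(b), use Proposition 11 with parameter $\vartheta/\tau$ on each order. The union has $O(\tau^2n/\vartheta)$ edges, and $\mathbb E|B^+\setminus B|\le\vartheta|B|$ by linearity of expectation. ∎

In $\mathbb R^d$, the dependence on $\varepsilon$ in Theorem 2 is thus $\varepsilon^{-2d}$, up to logarithms of $1/\varepsilon$. The corresponding factors are $\varepsilon^{-7d}$ in [4] and $\varepsilon^{-2d}$ in [5]. For doubling metrics our factor is $(d/\varepsilon)^{O(d)}$, which is worse than the $\varepsilon^{-O(d)}$ of [8] when $d$ grows.

## 7. Lower bounds and the conjecture

In this section the point set is $\{1,\dots,n\}\subset\mathbb R$. The empty attack shows that every spanner considered has at least $n-1\ge n/2$ edges.

### 7.1 General robustness

Define
$$\mu(k)=\min\{f(k')/k' : k'\ge k,\ f(k')\le n/12\},$$
with $\mu(k)=\infty$ if there is no such $k'$. The function $\mu$ is non-decreasing and at least 1.

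**Lemma 12.** Every $f$-robust $t$-spanner of $\{1,\dots,n\}$ has at least
$$\frac n{12t}\sum_{k\ge1}\frac1{k\mu(k)}$$
edges.

*Proof.* We apply the cutting attack of [3] at many positions at once. Let *gap* $c$ be the gap between $c$ and $c+1$. Let $\ell_k(c)$ be the length of the $k$th shortest edge that crosses it, or $\infty$ if there are fewer than $k$ such edges. An edge of length $\ell$ crosses exactly $\ell$ gaps, so
$$|E|=\sum_{k\ge1}\sum_c\frac1{\ell_k(c)}.\tag{5}$$

Fix $k$ with $\mu(k)<\infty$, and let $k'$ attain the minimum. Put $u=\lfloor k'/k\rfloor$ and $F=\lceil2k\mu(k)\rceil$. Since $u>k'/(2k)$ and $F\le3k\mu(k)$,
$$f(k')<uF\le3f(k')\le n/4.$$

Call a gap $c$ with $F\le c\le n-F$ *weak* if $\ell_k(c)>2tF$. Suppose that there are $u$ weak gaps that are pairwise at least $2F$ apart. Delete one endpoint of every edge of length at most $2tF$ that crosses one of them. This attack has size at most $uk\le k'$.

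At each chosen gap $c$, no surviving path of stretch $t$ joins a point of $(c-F,c]$ to a point of $(c,c+F]$. So all $F$ points of one of these two intervals lie in $B^+$. The intervals belonging to different chosen gaps are disjoint. Hence $|B^+|\ge uF>f(k')$, a contradiction.

Choosing weak gaps greedily from the left now shows that there are at most $2F(u-1)$ of them. So at least $n-2uF\ge n/2$ gaps satisfy $\ell_k(c)\le2tF\le6tk\mu(k)$. Substituting this in (5) proves the lemma. ∎

**The lower bound of Theorem 1.** If $f(k)\le n/12$, then $k\mu(k)\le f(k)$. The remaining $k\le n$ contribute at most 12 to $\sum1/f(k)$. Lemma 12 gives $12t|E|\ge n(S_f(n)-13)$. Since $|E|\ge n/2$, we obtain $nS_f(n)\le38t|E|$. ∎

**Proof of Theorem 3.** Put $\tilde f(k)=2k\min\{n,\mu(k)\}$ for $k\ge1$. Then $\tilde f(k)/k$ is non-decreasing and $\tilde f(1)\ge2$. By Lemma 12 and $s\ge n/2$,
$$nS_{\tilde f}(n)\le2n+\frac n2\sum_k\frac1{k\mu(k)}\le10ts.$$
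Theorem 1, with $\vartheta=1/2$, gives an $\tilde f$-robust $(1+\varepsilon)$-spanner with $O_{d,\varepsilon}(ts)$ edges.

This spanner is $12f$-robust. If $f(k)\le n/12$, then $\tilde f(k)\le2f(k)$. Otherwise $B^+=P$ is a damage set of size $n<12f(k)$. ∎

### 7.2 Optimality in Theorem 2(a)

Fix $t$, let $n\ge\vartheta^{-3}$, and put $\gamma=8t\vartheta$. If $\gamma>1/8$, then $\vartheta$ is bounded below by a constant and Theorem 1 gives the bound. So assume $\gamma\le1/8$.

Let $m\ge\gamma^{-2}$ be an integer. Take $3m$ consecutive points, with first third $I$ and last third $J$. Put $x=\lceil\gamma m\rceil\le2\gamma m$.

*Any two $x$-element sets $X\subseteq I$ and $Y\subseteq J$ are joined by an edge.* To see this, attack all points within distance $3tm$ of $I$, except those of $X\cup Y$. Then $|B^+\setminus B|\le7tm\vartheta<x$, so some $p\in X$ and $q\in Y$ lie outside $B^+$. A surviving path of stretch $t$ between them has length less than $3tm$. It therefore stays in $X\cup Y$ and contains an edge from $X$ to $Y$.

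We now use the counting argument of Kővári, Sós and Turán [9], familiar from lower bounds for dispersers [11]. Let $zm$ be the number of edges between $I$ and $J$. We claim that
$$z\ge\frac{\ln(1/(4\gamma))}{16\gamma}.\tag{6}$$

If $z>m/4$, this follows from $m\ge\gamma^{-2}$. Otherwise, at least $m/2$ points of $J$ have at most $2z\le m/2$ neighbours in $I$. A uniformly random $x$-subset of $I$ avoids a given set of $h\le2z$ points with probability
$$\prod_{i=0}^{h-1}\Big(1-\frac x{m-i}\Big)\ge(1-4\gamma)^{2z}\ge e^{-16\gamma z}.$$
So for some $X$, at least $\frac m2e^{-16\gamma z}$ points of $J$ have no neighbour in $X$. This number must be less than $x\le2\gamma m$, which gives (6).

For $m\le n/3$, apply (6) to $\lfloor n/(3m)\rfloor$ disjoint blocks. We obtain $\Omega_t(n\vartheta^{-1}\log(1/\vartheta))$ edges with lengths in $(m,3m)$. Let $m$ range over the powers of 3 in $[\gamma^{-2},n/3]$. The length ranges are disjoint, and there are $\Omega(\log n)$ of them because $\gamma^{-2}\le n^{2/3}/64$. The total is $\Omega_t(\vartheta^{-1}\log(1/\vartheta)\,n\log n)$. ∎

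### 7.3 Optimality in Theorem 2(b)

Let $n\ge1/\vartheta$ and $\ell=\lfloor1/(4t\vartheta)\rfloor$, so that $\ell\le n/4$. If $\ell=0$, the bound $n-1$ suffices.

Otherwise, take any $p<q$ with $q-p\le\ell$. Attack all points other than $p$ and $q$ within distance $t\ell$ of $p$. Then $\mathbb E|B^+\setminus B|\le2t\ell\vartheta\le1/2$. Whenever $pq$ is not an edge, $B^+$ must contain $p$ or $q$. So $pq$ is an edge with probability at least $1/2$.

There are at least $\ell(n-\ell)$ such pairs. Hence the expected number of edges is $\Omega(n/(t\vartheta))$. ∎
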